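\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\GL}{\mathbf{GL}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\rD}{\mathrm{D}}
\newcommand{\fgen}{\mathrm{fg}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}

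\title[Stratifying the derived category via shifts]{Stratifying the derived category of $\GL$-equivariant modules via shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ganapathy's semiorthogonal decomposition for finitely generated $\GL_\infty$-equivariant modules over $k[x_1,x_2,\ldots]$, where $k$ is an infinite field of positive characteristic. Semiorthogonality and generation both come from one natural map, multiplication by a monomial in new variables. The proof needs only basic facts about polynomial functors and the Koszul complex. The noetherian property and the shift theorem, two inputs to the original proof, become corollaries.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $S=k[x_1,x_2,\ldots]$, and let $\Mod_S$ be the category of $S$-modules with a compatible polynomial action of $\GL=\GL_\infty$. In characteristic zero, Sam--Snowden \cite{ss1,ss2} showed that the bounded derived category of finitely generated modules breaks into a torsion piece and a free piece. Over an infinite field $k$ of characteristic $p>0$, Ganapathy \cite{gan} found that there is one torsion piece for each Frobenius power $\fm^{[q]}=(x_1^q,x_2^q,\ldots)$. He used this to prove the Le--Nagel--Nguyen--R\"omer conjectures for these modules and to explain the shape of their Betti tables.

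The purpose of this note is to prove his decomposition directly. Let $q$ range over the well-ordered set $\{1<p<p^2<\cdots<\infty\}$. Put $\fm^{[\infty]}=0$ and $A_q=S/\fm^{[q]}$, so that $A_1=k$ and $A_\infty=S$.

\begin{mainthm}[{\cite[Theorem~A]{gan}}]\label{thm:main}
Let $\cT_q$ be the triangulated subcategory generated by the modules $A_q\otimes L$, where $L$ runs over the irreducible polynomial representations of $\GL$. Then there is a semiorthogonal decomposition
\[
\rD^b_{\fgen}(\Mod_S)=\langle \cT_1,\cT_p,\cT_{p^2},\ldots,\cT_\infty\rangle .
\]
\end{mainthm}

\subsection{The method}
Given a module $M$, adjoin variables $y_1,\ldots,y_n$ and let $\Sigma_\alpha M$ be the part of weight $\alpha\in\bN^n$ in these variables. Multiplication by $y^\alpha$ is a map $\iota\colon M\to\Sigma_\alpha M$.

If $r<q$ and $y^\alpha=y_1^r$, then $\iota$ is zero on $A_r\otimes L$ and split injective on $A_q\otimes L'$. Semiorthogonality follows from the naturality of $\iota$.

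If $M$ is a proper quotient of $A_q\otimes L$, we take $\alpha$ to be the exponent of a monomial of top degree in a nonzero relation. The substitution $x_i\mapsto y_i+x_i$ shows that $\Sigma_\alpha M$ is generated in degrees less than $\deg L$. The kernel of $\iota$ is killed by a power of $\fm^{[r]}$ for some $r<q$. Generation follows by induction on $(q,\deg L)$.

\begin{example}
The ideal $M=\fm^{[p]}$ is a quotient of $S\otimes L$, where $L$ is the span of the $x_i^p$. The relation $x_1^p\otimes x_2^p-x_2^p\otimes x_1^p$ leads to $\alpha=(p,0)$. Then $\Sigma_\alpha M=y_1^pS$ is generated in degree $0$, and $\iota$ is the inclusion $\fm^{[p]}\subset S$, with cokernel $A_p$.
\end{example}

\subsection{Earlier work}
The proof in \cite{gan} takes generation from \cite[Theorem~B]{gan2}. That result rests on noetherianity, on an embedding theorem for torsion-free $S$-modules, and on a shift theorem for $A_q$-modules, which is proved by estimating slopes of flat resolutions. Semiorthogonality is then obtained from the structure of injective modules, the commutation of local cohomology with shifts, and a comparison of the derived section functors of two Serre quotients. We use none of these results. We know of no other proof of Theorem~\ref{thm:main}: the recent paper \cite{gan3} treats the divided power algebra along the same lines, and \cite{ganax} takes the structure theory of \cite{gan2} as input.

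Several of our ideas have earlier sources. The functors $\Sigma_\alpha$ are composites of the Hasse--Schur derivatives of \cite{gan2}, where the map $\iota$ also appears. Lemmas~\ref{lem:induced} and~\ref{lem:kernel} are versions of elementary facts from that paper, and we prove them in full. The use of a relation to remove the top generators after a shift comes from Draisma \cite{dra} (see also \cite{bdes,bds}). Snowden \cite[Proposition~3.1]{sno} adapted it to modules over integral $\GL$-algebras in characteristic zero, and \cite[Section~4]{gan2} carries his argument to characteristic $p$ using an $\Ext$ vanishing theorem of Friedlander--Suslin. Proposition~\ref{prop:orth} is in the spirit of Djament's treatment of FI-modules \cite[Appendix~A]{dja}. Shifts were used to prove noetherianity in \cite{cefn,gl}.

The simplification comes from three observations. A single substitution lowers the generation degree over all the rings $A_q$, reduced or not. Lowering the degree is enough for the induction, so we never need a shift to be flat. Finally, the splitting of $\iota$ can be applied directly in the derived category.

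\section{Preliminaries}\label{s:prelim}

From now on, $k$ is an infinite field of characteristic $p>0$, and $V$ denotes a finite-dimensional $k$-vector space. The letters $q$ and $r$ denote elements of $\{1,p,p^2,\ldots,\infty\}$.

\subsection{Polynomial functors}
As usual, we identify polynomial representations of $\GL$ with \emph{polynomial functors} $V\mapsto W(V)$, meaning direct sums of homogeneous strict polynomial functors, possibly with infinite-dimensional values. We write $f_*$ for $W(f)$. Kernels, cokernels and tensor products are computed pointwise, and irreducible functors are homogeneous. We need two standard facts; see \cite[Sections~2 and~3]{fs}.
\begin{enumerate}
\item[(P1)] Every polynomial functor is the union of its subfunctors of finite length. It has finite length if and only if it has bounded degree and finite-dimensional values.
\item[(P2)] The space $W(k^n\oplus V)$ is the direct sum of its weight spaces for the diagonal torus of $\GL_n$, and the weights lie in $\bN^n$. The weight zero space is $W(V)$, and the projection onto it is induced by the projection $k^n\oplus V\to V$.
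\end{enumerate}
The first holds because, for each $n\geq d$, evaluation at $k^n$ identifies functors of degree $d$ with modules over a finite-dimensional algebra, the Schur algebra. The second holds because the torus action extends polynomially to all diagonal matrices, including $0$.

In this language $S(V)=\Sym(V)$. For finite $q$, the ideal $\fm^{[q]}(V)$ is generated by the $q$-th powers of all vectors in $V$, or equivalently of the vectors in any basis. We write $\fm=\fm^{[1]}$. A \emph{module}, that is, an object of $\Mod_S$, is a polynomial functor $M$ with an $S(V)$-module structure on each $M(V)$ such that $f_*(am)=f_*(a)f_*(m)$ for all linear maps $f$. It is an \emph{$A_q$-module} if $\fm^{[q]}M=0$. An $A_q$-module is finitely generated exactly when it is a quotient of $A_q\otimes W$ for some $W$ of finite length.

\subsection{Shifts}
Let $y_1,\ldots,y_n$ be the standard basis of $k^n$. For $\alpha\in\bN^n$, put $y^\alpha=\prod y_i^{\alpha_i}$ and $|\alpha|=\sum\alpha_i$. We order $\bN^n$ componentwise.

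\begin{defn}
For a polynomial functor $W$, let $(\Sigma_\alpha W)(V)$ be the weight $\alpha$ space of $W(k^n\oplus V)$. If $M$ is a module, then $\Sigma_\alpha M$ is a module through $S(V)\subset S(k^n\oplus V)$, and we define a map of modules
\[
\iota_M\colon M\to\Sigma_\alpha M,\qquad m\mapsto y^\alpha m.
\]
\end{defn}

The functor $\Sigma_\alpha$ is exact, and $\iota_M$ is natural in $M$. If $W$ is homogeneous of degree $d$, then $\Sigma_\alpha W$ is homogeneous of degree $d-|\alpha|$ (and is zero if $|\alpha|>d$). By (P1), $\Sigma_\alpha$ preserves finite length.

\begin{lemma}\label{lem:induced}
Let $F=A_q\otimes W$, and suppose $\alpha_i<q$ for all $i$. There is a decomposition of modules
\[
\Sigma_\alpha F=\bigoplus_{0\leq\gamma\leq\alpha} y^{\alpha-\gamma}A_q\otimes\Sigma_\gamma W\;\cong\; F\oplus (A_q\otimes W'),
\qquad W'=\bigoplus_{0\neq\gamma\leq\alpha}\Sigma_\gamma W.
\]
The projection $\pi\colon\Sigma_\alpha F\to F$ onto the summand $\gamma=0$ satisfies $\pi\circ\iota_F=\id_F$.
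\end{lemma}

\begin{proof}
The $A_q(V)$-module $A_q(k^n\oplus V)$ is free on the monomials $y^\beta$ with all $\beta_i<q$, and $y^\beta A_q(V)$ is its weight $\beta$ space. Tensor with $W(k^n\oplus V)=\bigoplus_\gamma(\Sigma_\gamma W)(V)$ and collect the terms with $\beta+\gamma=\alpha$. The summand $\gamma=0$ is $y^\alpha A_q\otimes W$, and $\iota_F$ identifies $F$ with it.
\end{proof}

\begin{lemma}\label{lem:kernel}
Suppose $r$ is finite and $\alpha_i<pr$ for all $i$. For every module $M$, the kernel of $\iota_M\colon M\to\Sigma_\alpha M$ is killed by a power of $\fm^{[r]}$.
\end{lemma}

\begin{proof}
Suppose $m\in M(V)$ and $y^\alpha m=0$. Given $v_1,\ldots,v_n\in V$, apply the map $k^n\oplus V\to V$ that sends $y_i$ to $v_i$ and is the identity on $V$. This gives $v_1^{\alpha_1}\cdots v_n^{\alpha_n}m=0$. So $m$ is killed by $J_{\alpha_1}\cdots J_{\alpha_n}$, where $J_a\subset S(V)$ is the ideal generated by the $a$-th powers of all vectors. It now suffices to show that $J_a\supset \fm^{[r]}(V)^s$ for $a<pr$, where $s$ is the sum of the base $p$ digits of $a$.

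Use the base $p$ expansion to write $a=b_1+\cdots+b_s$, where each $b_j$ is a power of $p$ and $b_j\leq r$. By Legendre's formula,
\[
\ord_p(a!)=\frac{a-s}{p-1}=\sum_j\frac{b_j-1}{p-1}=\sum_j\ord_p(b_j!),
\]
so $c=a!/(b_1!\cdots b_s!)$ is nonzero in $k$. For $v_1,\ldots,v_s\in V$, the polynomial $(t_1v_1+\cdots+t_sv_s)^a$ takes values in $J_a$ for all $t\in k^s$. Since $k$ is infinite, its coefficients lie in $J_a$. One of them is $c\,v_1^{b_1}\cdots v_s^{b_s}$, which divides $v_1^r\cdots v_s^r$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{s:proof}

We regard $\rD^b_{\fgen}(\Mod_S)$ as the full subcategory of $\rD^b(\Mod_S)$ of complexes with finitely generated cohomology. In the convention of \cite{gan,ss2}, the theorem makes two assertions. The first is that $\Hom(X,Y)=0$ for $X\in\cT_r$ and $Y\in\cT_q$ with $r<q$. The second is that the $\cT_q$ together generate $\rD^b_{\fgen}(\Mod_S)$ as a triangulated category. We treat them in this order.

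\subsection{Semiorthogonality}

\begin{proposition}\label{prop:orth}
Let $r<q$, let $T$ be an $A_r$-module, and let $F=A_q\otimes W$. For every integer $i$, every morphism $\phi\colon T\to F[i]$ in $\rD^b(\Mod_S)$ is zero.
\end{proposition}

\begin{proof}
Take $n=1$ and $\alpha=(r)$. Being exact, $\Sigma_\alpha$ acts termwise on the derived category. The map $\iota$ remains natural there, since it commutes with chain maps and hence with inverses of quasi-isomorphisms. We have $\iota_T=0$ because $y_1^r$ kills $T(k\oplus V)$, and $\pi\circ\iota_F=\id_F$ by Lemma~\ref{lem:induced}. Therefore
\[
\phi=\pi[i]\circ\iota_F[i]\circ\phi=\pi[i]\circ\Sigma_\alpha(\phi)\circ\iota_T=0.\qedhere
\]
\end{proof}

\subsection{Lowering the generation degree}

\begin{proposition}\label{prop:lower}
Let $L$ be irreducible of degree $d$, and let $M=(A_q\otimes L)/K$ for a nonzero submodule $K$. There is an $\alpha$ with all $\alpha_i<q$ such that $\Sigma_\alpha M$ is a quotient of $A_q\otimes W'$, where $W'$ has finite length and lies in degrees $<d$.
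\end{proposition}

\begin{proof}
Choose a space $V$, with basis $x_1,\ldots,x_n$, and a nonzero element
\[
u=\sum_\beta x^\beta\otimes w_\beta\in K(V),
\]
where $w_\beta\in L(V)$ and the sum is over $\beta\in\bN^n$ with all $\beta_i<q$. Among the exponents with $w_\beta\neq0$, let $\alpha$ be one with $|\alpha|$ maximal. Define $f\colon V\to k^n\oplus V$ by $f(x_i)=y_i+x_i$. Then
\[
f_*u=\sum_\beta (y+x)^\beta\otimes f_*w_\beta\in K(k^n\oplus V).
\]
Let $u'\in(\Sigma_\alpha K)(V)$ be the weight $\alpha$ component of $f_*u$.

Let $\pi\colon\Sigma_\alpha(A_q\otimes L)\to A_q\otimes L$ be the projection of Lemma~\ref{lem:induced}. We obtain $\pi(u')$ from $f_*u$ by taking the coefficient of $y^\alpha$ in the first tensor factor and the weight zero component in the second. By (P2), the weight zero component of $f_*w_\beta$ is $w_\beta$, since $f$ followed by the projection to $V$ is the identity. For $|\beta|\leq|\alpha|$, the coefficient of $y^\alpha$ in $(y+x)^\beta$ is $1$ if $\beta=\alpha$ and $0$ otherwise. Hence
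\[
\pi(u')=1\otimes w_\alpha\neq0.
\]

So the submodule $\pi(\Sigma_\alpha K)$ meets $1\otimes L$ nontrivially. As $L$ is irreducible, it contains $1\otimes L$, and is thus all of $A_q\otimes L$. This means that $\Sigma_\alpha K+\ker\pi=\Sigma_\alpha(A_q\otimes L)$, so $\ker\pi$ surjects onto $\Sigma_\alpha M$. Finally, $\ker\pi\cong A_q\otimes W'$ with $W'=\bigoplus_{0\neq\gamma\leq\alpha}\Sigma_\gamma L$, which has finite length and lies in degrees $<d$.
\end{proof}

\subsection{Generation}
A class of modules has the \emph{two-out-of-three property} if, whenever it contains two terms of a short exact sequence, it contains the third. Let $\cC$ be the smallest such class containing $0$ and all the modules $A_q\otimes L$ with $L$ irreducible.

The next lemma is only there to avoid quoting noetherianity. A reader who grants that submodules of finitely generated modules are finitely generated can skip it.

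\begin{lemma}\label{lem:fg}
Let $0\to N\to M\to M'\to0$ be exact, with $M$ finitely generated and $M'\in\cC$. Then $N$ is finitely generated.
\end{lemma}

\begin{proof}
For a module $X$, let $H_i(X)$ be the polynomial functor $V\mapsto\Tor_i^{S(V)}(X(V),k)$, the homology of the Koszul complex $X(V)\otimes\bigwedge^\bullet V$. Consider the class of modules $X$ for which every $H_i(X)$ has finite length. It has the two-out-of-three property by the long exact sequence, and it contains $S\otimes L$. For finite $q$, the ideal $\fm^{[q]}(V)$ is generated by a regular sequence of forms of degree $q$. So $H_i(A_q\otimes L)(V)$ is finite-dimensional and concentrated in degree $iq+\deg L$, and the class contains $A_q\otimes L$ by (P1). Hence it contains $\cC$.

The exact sequence $H_1(M')\to N/\fm N\to M/\fm M$ now shows that $N/\fm N$ has finite length. By (P1), some finite length subfunctor of $N$ surjects onto $N/\fm N$. It generates $N$ by the graded Nakayama lemma.
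\end{proof}

\begin{proposition}\label{prop:gen}
Every finitely generated module belongs to $\cC$.
\end{proposition}

\begin{proof}
If $W$ has finite length, then a quotient of $A_q\otimes W$ has a finite filtration whose factors are quotients of the modules $A_q\otimes L$, with $L$ a composition factor of $W$. So it suffices to treat a quotient $M$ of $A_q\otimes L$, with $L$ irreducible of degree $d$. We use induction on $(q,d)$ in lexicographic order. By the same filtration, the inductive hypothesis says that $\cC$ contains
\begin{enumerate}
\item[(a)] every finitely generated $A_r$-module with $r<q$, and
\item[(b)] every quotient of $A_q\otimes W'$, where $W'$ has finite length and lies in degrees $<d$.
\end{enumerate}
If $M=0$ or $M=A_q\otimes L$, there is nothing to prove. This settles the case $q=1$, as $A_1\otimes L=L$ is irreducible. So assume that $q>1$ and that $M$ is a proper quotient. Take $\alpha$ as in Proposition~\ref{prop:lower}, and let $N$, $M'$ and $C$ be the kernel, image and cokernel of $\iota_M$:
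\[
0\to N\to M\to M'\to0,\qquad 0\to M'\to\Sigma_\alpha M\to C\to0.
\]
Both $\Sigma_\alpha M$ and its quotient $C$ lie in $\cC$ by (b). Hence $M'\in\cC$, and $N$ is finitely generated by Lemma~\ref{lem:fg}.

Choose $r<q$ with $\alpha_i<pr$ for all $i$: take $r=q/p$ if $q$ is finite, and any large power of $p$ if $q=\infty$. By Lemma~\ref{lem:kernel}, the filtration of $N$ by the submodules $(\fm^{[r]})^jN$ is finite. These submodules are finitely generated, because $\fm^{[r]}$ and $N$ are, and tensor products preserve finite length by (P1). The factors are therefore finitely generated $A_r$-modules, and lie in $\cC$ by (a). Thus $N\in\cC$, and so $M\in\cC$.
\end{proof}

\begin{corollary}\label{cor:noeth}
A submodule $N$ of a finitely generated module $M$ is finitely generated.
\end{corollary}

\begin{proof}
We have $M/N\in\cC$ by Proposition~\ref{prop:gen}, so Lemma~\ref{lem:fg} applies.
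\end{proof}

This corollary is well known, and goes back in essence to Cohen \cite{coh}.

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
By Corollary~\ref{cor:noeth}, $\rD^b_{\fgen}(\Mod_S)$ is a triangulated subcategory of $\rD^b(\Mod_S)$, so it contains every $\cT_q$.

Let $r<q$. By Proposition~\ref{prop:orth}, $\Hom(X,Y[i])=0$ for all $i$ when $X$ is a generator of $\cT_r$ and $Y$ is a generator of $\cT_q$. The long exact sequences in each variable extend this to all $X\in\cT_r$ and $Y\in\cT_q$.

Let $\cT$ be the triangulated subcategory generated by all the $\cT_q$. The class of modules lying in $\cT$ has the two-out-of-three property, so it contains $\cC$. By Proposition~\ref{prop:gen}, it contains all finitely generated modules. A bounded complex is built from shifts of its cohomology modules by finitely many truncation triangles, so $\cT=\rD^b_{\fgen}(\Mod_S)$.
\end{proof}

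\begin{remark}
One may instead define $\rD^b_{\fgen}(\Mod_S)$ as the bounded derived category of the abelian category of finitely generated modules. The proof is unchanged, since $\Sigma_\alpha$ preserves finite generation by Lemma~\ref{lem:induced} with $q=\infty$.
\end{remark}

\section{Postlude}\label{s:postlude}

We close by recovering the shift theorem \cite[Theorem~E]{gan2}, an analogue of Nagpal's theorem for FI-modules \cite{nag}. As in \cite{gan}, an $A_q$-module $M$ is called \emph{flat} if $M(V)$ is a free $A_q(V)$-module for every $V$.

\begin{corollary}
Let $1<q<\infty$, and let $M$ be a finitely generated $A_q$-module. Put $\alpha(n)=(q/p,\ldots,q/p)\in\bN^n$. Then $\Sigma_{\alpha(n)}M$ is a flat $A_q$-module for all $n\gg0$.
\end{corollary}

\begin{proof}
Applied to an $A_q$-module, the induction in Proposition~\ref{prop:gen} involves only $A_q$-modules. So it suffices to check that the conclusion has the two-out-of-three property among $A_q$-modules, and that it holds for $A_r\otimes L$ with $r\leq q$.

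The first point holds because $\Sigma_{\alpha(n)}$ is exact and $A_q(V)$ is a self-injective artinian local ring, over which free, projective and injective modules coincide. The case $r=q$ of the second point is Lemma~\ref{lem:induced}. If $r<q$, then every monomial $y^\beta$ that is nonzero in $A_r(k^n\oplus V)$ has all $\beta_i<q/p$. To reach weight $\alpha(n)$, the factor $L(k^n\oplus V)$ must contribute a weight with $n$ positive entries. Hence $\Sigma_{\alpha(n)}(A_r\otimes L)=0$ for $n>\deg L$.
\end{proof}

\end{document}
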